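\documentclass[a4paper,leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\gh}{\widehat{g}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{proper}[thm]{Property}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of Lindel\"of's theorem\\ for Euclidean and hyperbolic catenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a single short proof of the theorems of B\'erard and Sa Earp on the index and the maximal stable domains of minimal catenoids in $\R^{n+1}$, $\HH^n\times\R$ and $\HH^3$, and of embedded catenoid cousins. For minimal catenoids, the answer is read from one integral over the angle of the generating curve. The proof also gives maximality among all domains, and a unique stability threshold in every hyperbolic space $\HH^{n+1}$.
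\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 53A10, 53C42.

\smallskip
\noindent\textbf{Key words:} Catenoid. Catenoid cousin. Jacobi field. Stability. Index.

\section{Introduction}

Lindel\"of \cite{Lin} found in 1870 how far a band of the catenoid in $\R^3$ can be extended before it becomes unstable. The limit is reached when the tangents to the catenary at the two ends of the generating arc meet on the axis. If one end moves to the neck, the other one goes to infinity, so that a half-catenoid is a maximal weakly stable domain. B\'erard and Sa Earp \cite{BS09,BS10} call this \emph{Lindel\"of's property}, and they established the following picture.

Catenoids in $\R^3$ and embedded catenoid cousins in $\HH^3$ have index $1$ and have Lindel\"of's property. Catenoids in $\R^{n+1}$, $n\ge3$, and in $\HH^n\times\R$ have index $1$, but their halves can be prolonged past the neck, up to a definite parallel, without losing stability. Minimal catenoids in $\HH^3$ never have Lindel\"of's property. They have index $1$ or are stable according to the sign of an integral $E_0(a)$, where $a$ is the distance from the neck to the axis. The first case occurs for small $a$, and the second for large $a$.

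In this paper we prove all these results by one argument. They are contained in Theorem~\ref{T-rn} (for Theorems 3.1 and 4.5 of \cite{BS09}), Theorem~\ref{T-hnr} (for Theorems 5.1, 5.2 and Propositions 6.2, 6.3), Theorem~\ref{T-hn} (for Theorem 7.7) and Theorem~\ref{T-cousin} (for Theorem 7.15).

The proofs in \cite{BS09} compute, in each ambient space, the Jacobi field obtained by varying $a$, and then study its behaviour at infinity. In $\HH^3$, the case $E_0(a)=0$ requires a finer expansion. We never compute this field. Stability is governed by the limit $L$ of the quotient of two Jacobi fields, and the Wronskian identity expresses $L$ through the vertical Jacobi field alone. For a minimal catenoid, we take the angle $\theta$ between the generating curve and the vertical as the variable, and find
\[
L=\int_0^{\pi/2}\Big(1-\frac{m(r)}{m(a)}\Big)\frac{d\theta}{\sin^2\theta}.
\]
Here $r$ is the distance to the axis and $m$ is an elementary function which depends only on the ambient space. The catenoid is stable exactly when $L\ge0$, and it has Lindel\"of's property exactly when $L=-\infty$. In $\R^{n+1}$ and $\HH^n\times\R$, the function $m$ increases, so $L<0$. In $\HH^{n+1}$, the integrand increases with $a$, so $L$ changes sign only once.

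The argument gives two things beyond \cite{BS09}. The unbounded maximal domains are maximal among all domains, and not only among domains of revolution. The change from index $1$ to stability takes place at a single value of $a$, in every $\HH^{n+1}$.

The stability of catenoids in $\HH^3$ was studied in \cite{Mo81,CD83,Seo11}. For the index, see also \cite{TZ09} in $\R^{n+1}$, \cite{BS08} in $\HH^n\times\R$ and \cite{LR98} for catenoid cousins. The uniqueness of the threshold in $\HH^3$ is due to Wang \cite{Wa16}, who starts from the criterion of B\'erard and Sa Earp and adds estimates on two overlapping ranges of $a$. P\'ampano and Tyrrell \cite{PT26} locate the maximum of the height of these catenoids by the equation $K=2E$ between complete elliptic integrals. In higher odd dimensions they observe from plots that the height rises and then falls. Theorem~\ref{T-hn} proves this.

The idea of combining an even Jacobi field with the vertical one, and that of bounding the index with horizontal Killing fields, come from \cite{BS08,BS09}. Locating conjugate points by a quotient of solutions is classical in the calculus of variations. Our maximality argument is the usual one, by uniqueness of the positive solution, from the theory of critical Schr\"odinger operators.

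Section~\ref{S-pre} recalls the two general facts that we use. Section~\ref{S-rot} reduces the problem to the number $L$ and proves the above formula. Sections~\ref{S-rn}, \ref{S-hnr} and~\ref{S-hn} treat $\R^{n+1}$, $\HH^n\times\R$ and hyperbolic space in turn.

\section{Preliminaries}\label{S-pre}

Let $M^n$ be a connected non-compact hypersurface with constant mean curvature in $(\Mh,\gh)$, with unit normal $N$ and second fundamental form $A$. Put $q=\widehat{\mathrm{Ric}}(N,N)+|A|^2$ and
\[
Q(f)=\int_M\big(|\nabla f|^2-qf^2\big)\,d\mu,\qquad f\in C_0^\infty(M).
\]
A \emph{Jacobi field} is a solution of $\Delta u+qu=0$, and a \emph{domain} is a connected open subset of $M$. A domain $D$ is \emph{weakly stable} if $Q\ge0$ on $C_0^\infty(D)$, and \emph{stable} if $Q$ is positive definite there. No volume constraint is imposed. The \emph{index} of $D$ is the largest dimension of a subspace of $C_0^\infty(D)$ on which $Q$ is negative definite. A weakly stable domain is \emph{maximal} if no strictly larger domain is weakly stable.

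\begin{proper}[Killing fields]\label{P-killing}
If $\cK$ is a Killing field of $\Mh$, then $\gh(\cK,N)$ is a Jacobi field on $M$.
\end{proper}

\begin{proper}[Positive solutions]\label{P-pos}
A domain is weakly stable if and only if it carries a positive Jacobi field.
\end{proper}

The first property holds because isometries preserve the mean curvature. The second one is Theorem~1 of Fischer-Colbrie and Schoen \cite{FS80}; for its statement on an arbitrary domain, see \cite[Lemma 3.10]{PRS08}. Its easy half is the identity
\begin{equation}\label{E-gs}
Q(u\chi)=\int_M u^2|\nabla\chi|^2\,d\mu ,
\end{equation}
valid for any Jacobi field $u$ on $D$ and any $\chi\in C_0^\infty(D)$, by one integration by parts. In particular, $M$ is stable as soon as it is weakly stable.

\section{Rotation hypersurfaces}\label{S-rot}

\subsection{Basic formulas}

Let $n\ge2$. Let $r$ be the distance to the axis, $z$ the height along the axis, and $\omega\in S^{n-1}$. The three ambient metrics have the form
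\[
\gh=dr^2+\phi(r)^2g_{S^{n-1}}+\psi(r)^2dz^2,
\]
with $(\phi,\psi)=(r,1)$ in $\R^{n+1}$, $(\sinh r,1)$ in $\HH^n\times\R$, and $(\sinh r,\cosh r)$ in $\HH^{n+1}$. We put
\[
p=\phi^{n-1},\qquad P=p\,\psi .
\]
The function $P$ increases from $0$ to $\infty$, with $P_r>0$ for $r>0$.

Parametrize a generating curve by arc length $s$, and let $\theta$ be its angle with $\partial_z$. A prime denotes $d/ds$. The rotation hypersurface has induced metric $ds^2+\phi^2g_{S^{n-1}}$ and unit normal
\[
N=-\cos\theta\,\partial_r+\psi^{-1}\sin\theta\,\partial_z .
\]
Its principal curvatures are $(\phi_r/\phi)\cos\theta$, with multiplicity $n-1$, and $(\psi_r/\psi)\cos\theta-\theta'$. It therefore has mean curvature $H$ when
\begin{equation}\label{E-ode}
r'=\sin\theta,\qquad \psi z'=\cos\theta,\qquad \theta'=\frac{P_r}{P}\cos\theta-nH .
\end{equation}
These equations imply the flux formula $(P\cos\theta)'=nHPr'$.

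For $a>0$, let $\cC_a$ be generated by the solution with $(r,z,\theta)=(a,0,0)$ at $s=0$. We consider the \emph{minimal catenoids} ($H=0$, in any of the three spaces) and the \emph{embedded catenoid cousins} ($H=1$, in $\HH^3$).

\begin{lem}\label{L-curve}
The solution exists for all $s$. The function $r$ is even, and $z$, $\theta$ are odd. We have $\theta'(0)>0$, and $0<\theta<\pi/2$, $z>0$ for $s>0$. When $H=0$, the map $s\mapsto\theta$ is a diffeomorphism from $\R$ onto $]-\pi/2,\pi/2[$.
\end{lem}

\begin{proof}
The parities follow from uniqueness in \eqref{E-ode}. When $H=0$, the flux formula gives
\begin{equation}\label{E-flux}
P(r)\cos\theta=P(a).
\end{equation}
Hence $r\ge a$, $\cos\theta>0$ and $\theta'>0$. The bounds $a\le r\le a+|s|$ give global existence. Since $r'$ increases, $r\to\infty$ as $s\to\infty$, and then $\theta\to\pi/2$.

For a cousin, $2P=\sinh2r$ and the flux formula gives $2P\cos\theta=\cosh2r-e^{-2a}$. Subtracting the square of this from $4P^2$, we get
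\begin{equation}\label{E-cousin}
(\cosh r\,\sin\theta)^2=e^{-2a}\Big(1-\frac{\sinh^2a}{\sinh^2r}\Big).
\end{equation}
Again $r\ge a$, the solution is global, and $\cos\theta>0$. As $\theta'(0)=2\coth2a-2>0$, the function $r$ starts to increase. By \eqref{E-cousin}, $r'$ cannot vanish afterwards. In both cases $z'>0$.
\end{proof}

\subsection{Jacobi fields}

By symmetry, $q$ is an even function of $s$ alone. The \emph{radial} Jacobi fields, those which depend only on $s$, are the solutions of
\begin{equation}\label{E-rad}
(pu')'+pqu=0 .
\end{equation}
One of them is the \emph{vertical Jacobi field}
\[
v=\gh(\partial_z,N)=\psi\sin\theta .
\]
It is odd, positive for $s>0$, and has a simple zero at $0$. Let $w$ be the even solution of \eqref{E-rad} with $w(0)=\psi(a)$. The Wronskian $W=p(wv'-w'v)$ is constant, equal to $P(a)\psi(a)\theta'(0)>0$. Thus the odd function $G=w/v$ satisfies
\begin{equation}\label{E-G}
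G'=-\frac{W}{pv^2}.
\end{equation}
On $]0,\infty[$, it decreases strictly from $+\infty$ to a limit
\[
L=G(\infty)\in[-\infty,\infty[ .
\]

\begin{prop}\label{P-L}
Let $H=0$ and $m=P/(\psi P_r)$. Regard $r$ as a function of $\theta$ through \eqref{E-flux}. Then $dG/d\theta=-m(r)/(m(a)\sin^2\theta)$. The number $L$ and the height $V=z(\infty)$ are given by
\begin{equation}\label{E-L}
L=\int_0^{\pi/2}\Big(1-\frac{m(r)}{m(a)}\Big)\frac{d\theta}{\sin^2\theta},
\qquad V=\int_0^{\pi/2}m(r)\,d\theta .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{E-ode}, $\theta'=\cos\theta/(\psi m)$. Together with \eqref{E-flux}, this gives
\[
dz=m\,d\theta,\qquad \frac{ds}{pv^2}=\frac{m\,d\theta}{P(a)\sin^2\theta},\qquad W=\frac{P(a)}{m(a)} .
\]
The formulas for $V$ and $dG/d\theta$ follow. The first integrand in \eqref{E-L} is therefore the derivative of
\[
G-\cot\theta=\frac{w-\psi\cos\theta}{v}.
\]
This function tends to $L$ as $\theta\to\pi/2$. It tends to $0$ as $\theta\to0$, because its numerator is smooth, even and zero at $s=0$.
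\end{proof}

Since $r-a=O(\theta^2)$, the integrand for $L$ is bounded near $0$. So $L$ is finite if and only if $V$ is finite.

We also need a \emph{horizontal Jacobi field}. In $\R^{n+1}$, let $\cK=\nabla(r\omega_1)$. In the other two spaces, let $\cK=x_0\nabla x_1-x_1\nabla x_0$, where $x_1=\omega_1\sinh r$, and where $x_0=\cosh r$ in $\HH^n\times\R$ and $x_0=\cosh r\cosh z$ in $\HH^{n+1}$. These are coordinates of the hyperboloid model, so $\cK$ is a Killing field. We find $\gh(\cK,N)=-h(s)\,\omega_1$, with
\[
h=\begin{cases}
\cos\theta&\text{in }\R^{n+1}\text{ and }\HH^n\times\R,\\
\cosh z\cos\theta+\sinh r\sinh z\sin\theta&\text{in }\HH^{n+1}.
\end{cases}
\]
By Lemma~\ref{L-curve}, $h>0$. As $\omega_1$ is an eigenfunction of $S^{n-1}$ with eigenvalue $n-1$, Property~\ref{P-killing} gives
\begin{equation}\label{E-h}
(ph')'+p\,q_1h=0,\qquad q_1=q-(n-1)\phi^{-2}.
\end{equation}

\subsection{Stable domains on $\cC_a$}

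For $0\le\alpha\le\infty$ and $0<\beta\le\infty$, define the band $\cD(\alpha,\beta)=\{-\alpha<s<\beta\}$. The half-catenoid is $\cD_+=\cD(0,\infty)$, and \emph{Lindel\"of's property} means that $\cD_+$ is a maximal weakly stable domain. The reflection $s\mapsto-s$ gives the corresponding statements for the other half.

\begin{prop}\label{P-bands}
\leavevmode
\begin{enumerate}
\item For $\alpha,\beta\in\,]0,\infty]$, the band $\cD(\alpha,\beta)$ is weakly stable if and only if
\[
G(\alpha)+G(\beta)\ge0 .
\]
It is maximal when equality holds.
\item The half-catenoid $\cD_+$ is weakly stable. It is maximal if and only if $L=-\infty$.
\item The index of $\cC_a$ is at most $1$.
\end{enumerate}
\end{prop}

\begin{proof}
For a function $U$ on a band, let $\bar U(s)$ be its mean over $S^{n-1}$. If $U$ is a positive Jacobi field, so is $\bar U$. By Property~\ref{P-pos}, a band $\cD$ is thus weakly stable if and only if it carries a positive radial Jacobi field. Moreover:
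\begin{itemize}
\item[$(*)$] If every positive radial Jacobi field on $\cD$ tends to $0$ along $\partial\cD$, then no larger domain is weakly stable.
\end{itemize}
Indeed, a larger domain is connected, so it contains a point of $\partial\cD$. A positive Jacobi field $U$ on it is bounded below by a positive constant near that point. Then $\bar U$ does not tend to $0$ at the corresponding end of $\cD$.

\emph{Assertion 1.} Up to a positive factor, a radial Jacobi field which is positive at $s=0$ has the form $w+\lambda v=v\,(G+\lambda)$. Since $G$ is odd and strictly decreasing on $]0,\infty[$, this field is positive on $]-\alpha,\beta[$ if and only if
\[
-G(\beta)\le\lambda\le G(\alpha).
\]
Such a $\lambda$ exists exactly when $G(\alpha)+G(\beta)\ge0$. In case of equality, $\lambda=G(\alpha)=-G(\beta)$. The field then vanishes at each finite end of the interval, and $(*)$ applies.

\emph{Assertion 2.} The field $v$ is positive on $\cD_+$. If $L$ is finite, then $G(\alpha)+L\ge0$ for small $\alpha>0$, so $\cD_+$ is not maximal. If $L=-\infty$, then $G$ takes all real values on $]0,\infty[$, and every $w+\lambda v$ vanishes somewhere in $\cD_+$. The positive radial Jacobi fields on $\cD_+$ are then multiples of $v$, and $(*)$ applies.

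\emph{Assertion 3.} It suffices to show that $Q\ge0$ on the hyperplane $\{f:\bar f(0)=0\}$ of $C_0^\infty(\cC_a)$. Write $f=\bar f+g$, so that $Q(f)=Q(\bar f)+Q(g)$. The quotient $\bar f/v$ is smooth, so $Q(\bar f)\ge0$ by \eqref{E-gs}. The function $g$ has mean zero on each sphere. The Poincar\'e inequality on $S^{n-1}$, followed by an integration by parts using \eqref{E-h}, gives
\[
Q(g)\ge\iint\big(g'^{\,2}-q_1g^2\big)\,p\,ds\,d\omega=\iint h^2\big((g/h)'\big)^2p\,ds\,d\omega\ge0 .\qedhere
\]
\end{proof}

\begin{thm}\label{T-gen}
Let $\cC_a$ be a minimal catenoid or an embedded catenoid cousin.
\begin{enumerate}
\item If $L\ge0$, then $\cC_a$ is stable. If $L<0$, it has index $1$.
\item It has Lindel\"of's property if and only if $L=-\infty$.
\item Assume $L<0$. Define $0\le\ell<\zeta<\infty$ by $G(\zeta)=0$ and $G(\ell)=-L$, with $\ell=0$ when $L=-\infty$. Then $\cD(\zeta,\zeta)$ and $\cD(\ell,\infty)$ are maximal weakly stable domains. For each finite $\alpha>\ell$, the band $\cD(\alpha,\infty)$ has index $1$, and there is a unique $\beta(\alpha)\in\,]0,\infty[$ for which $\cD(\alpha,\beta(\alpha))$ is a maximal weakly stable domain. It is given by $G(\beta(\alpha))=-G(\alpha)$.
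\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{P-bands}, noting that $\cC_a=\cD(\infty,\infty)$ and that $G$ is a decreasing bijection from $]0,\infty[$ onto $]L,\infty[$. For the last part, $\alpha>\ell$ means $G(\alpha)+L<0$, that is, $-G(\alpha)\in\,]L,\infty[$.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item For finite $\alpha,\beta>0$, the first Dirichlet eigenvalue of $-\Delta-q$ on $\cD(\alpha,\beta)$ has the sign of $G(\alpha)+G(\beta)$. If the sum is zero, $w+G(\alpha)v$ is a positive eigenfunction. If it is positive, some $w+\lambda v$ is positive on the closed band, and \eqref{E-gs} applies.
\item The variation Jacobi field of \cite{BS09} is radial, even and non-zero at the neck, hence a multiple of $w$. Its positive zero is therefore $\zeta$. In $\R^{n+1}$, and in part for $\HH^n\times\R$, that paper labels the parallels by $z$ instead of $s$, which is an increasing change of variable.
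\end{enumerate}

\section{Catenoids in $\R^{n+1}$}\label{S-rn}

Here $P=r^{n-1}$ and $m=r/(n-1)$. By \eqref{E-flux} and \eqref{E-L},
\begin{equation}\label{E-Lrn}
L=\int_0^{\pi/2}\big(1-(\cos\theta)^{-1/(n-1)}\big)\frac{d\theta}{\sin^2\theta}.
\end{equation}

\begin{thm}\label{T-rn}
The catenoids in $\R^{n+1}$ have index $1$, and their maximal weakly stable bands are as in Theorem~\ref{T-gen}\,(3). Moreover:
\begin{enumerate}
\item For $n=2$, they have Lindel\"of's property. For $n\ge3$ they do not, and $0<\ell<\zeta$.
\item For finite $\alpha,\beta>0$, we have $G(\alpha)+G(\beta)=0$ if and only if the tangents to the generating curve at $s=-\alpha$ and $s=\beta$ meet on the axis.
\end{enumerate}
\end{thm}

\begin{proof}
The integrand in \eqref{E-Lrn} is negative, and the integral diverges exactly when $n=2$. Theorem~\ref{T-gen} gives everything except Assertion~2.

The tangent at $s\ne0$ meets the axis at height $z-r\cot\theta$. Since $dz=\cot\theta\,dr$, the derivative of this height with respect to $\theta$ is $r/\sin^2\theta=-a\,dG/d\theta$. Furthermore, $z-r\cot\theta+aG$ tends to $0$ with $\theta$, because $G-\cot\theta\to0$ and $r-a=O(\theta^2)$. So the height equals $-aG(s)$, and the two tangents meet on the axis exactly when $G(-\alpha)=G(\beta)$.
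\end{proof}

\noindent\textbf{Remark.} For $n=2$ and $a=1$, we have $r=\cosh z$. The proof gives $G=\coth z-z$, so that $w=1-z\tanh z$.

\section{Catenoids in $\HH^n\times\R$}\label{S-hnr}

Here $P=\sinh^{n-1}r$ and $m=\tanh r/(n-1)$.

\begin{thm}\label{T-hnr}
For all $n\ge2$ and $a>0$, the catenoid $\cC_a$ in $\HH^n\times\R$ has index $1$ and does not have Lindel\"of's property. Its maximal weakly stable bands are as in Theorem~\ref{T-gen}\,(3), with $0<\ell<\zeta$.
\end{thm}

\begin{proof}
The function $m$ is strictly increasing and bounded, so $-\infty<L<0$ by \eqref{E-L}. Apply Theorem~\ref{T-gen}.
\end{proof}

\section{Catenoids and catenoid cousins in hyperbolic space}\label{S-hn}

\subsection{Minimal catenoids in $\HH^{n+1}$}

Here $P=\sinh^{n-1}r\,\cosh r$. With $y=n\cosh^2r-1$, we have $m=(\sinh r)/y$. This function is bounded, so $L=L(a)$ and $V=V(a)$ are finite.

Define $F:\R\to\R$ by $\log m=F(\log P)$, and let $\dot F$ be its derivative. Then
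\[
\dot F(\log P)=\psi\,m_r=\frac{(y+1)(2n-2-y)}{n\,y^2}=\frac1n\Big(\frac{2n-2}{y^2}+\frac{2n-3}{y}-1\Big).
\]
As $\log P$ runs through $\R$, the variable $y$ increases from $n-1$ to $\infty$. Hence $\dot F$ \emph{decreases strictly} from $1/(n-1)$ to $-1/n$.

\begin{thm}\label{T-hn}
For each $n\ge2$, there is a number $a_*>0$ such that the minimal catenoids in $\HH^{n+1}$ have the following properties.
\begin{enumerate}
\item For $a\ge a_*$, the catenoid $\cC_a$ is stable. For $a<a_*$, it has index $1$, and its maximal weakly stable bands are as in Theorem~\ref{T-gen}\,(3), with $0<\ell<\zeta$.
\item No $\cC_a$ has Lindel\"of's property.
\item We have $V'(a)=-L(a)/\cosh a$, and this number has the sign of $a_*-a$. Thus $\cC_a$ is stable if $V'(a)\le0$ and has index $1$ if $V'(a)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\sigma=\log P(a)$ and $\tau=-\log\cos\theta$. By \eqref{E-flux}, $m(r)=\exp F(\sigma+\tau)$.

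\emph{Assertions 1 and 2.} For fixed $\theta\in\,]0,\pi/2[$, the quotient
\[
\frac{m(r)}{m(a)}=\exp\int_0^\tau\dot F(\sigma+t)\,dt
\]
is continuous and strictly decreasing in $a$. It tends to $(\cos\theta)^{-1/(n-1)}>1$ as $a\to0$, and to $(\cos\theta)^{1/n}<1$ as $a\to\infty$. By \eqref{E-L} and monotone convergence, $L(a)$ is continuous and strictly increasing, negative for small $a$ and positive for large $a$. Let $a_*$ be its zero, and apply Theorem~\ref{T-gen}.

\emph{Assertion 3.} The function $m(r)$ depends only on $\sigma+\tau$, so $\partial_\sigma m(r)=\cot\theta\,\partial_\theta m(r)$. This derivative equals $m\dot F$ and is bounded. We may therefore differentiate $V$ under the integral sign. Integrating by parts, we get
\[
\frac{dV}{d\sigma}=\int_0^{\pi/2}\cot\theta\;\partial_\theta\big(m(r)-m(a)\big)\,d\theta
=\int_0^{\pi/2}\frac{m(r)-m(a)}{\sin^2\theta}\,d\theta=-m(a)L .
\]
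The boundary terms vanish because $m(r)-m(a)$ is bounded and is $O(\theta^2)$ at $0$. Finally, $d\sigma/da=1/(m(a)\cosh a)$.
\end{proof}

When $n=2$, Assertion~3 is the criterion of \cite{BS09} in terms of $E_0$. Indeed, \eqref{E-ode} and \eqref{E-flux} give $\big((\cosh2r)'\big)^2=4(\cosh^22r-\cosh^22a)$, whence
\begin{equation}\label{E-h3}
\cosh2r=\cosh2a\,\cosh2s,\qquad z'=\frac{\sqrt2\,\sinh2a}{(\cosh2r+1)\sqrt{\cosh2r-1}} .
\end{equation}
The number $E_0(a)$ is defined there as $2^{-1/2}\int_0^\infty\partial_az'\,ds$. By \eqref{E-h3}, $\partial_az'=O(e^{-3s})$ locally uniformly in $a$. Hence $\sqrt2\,E_0(a)=V'(a)$.

\subsection{The value of the threshold in $\HH^3$}

This subsection is not needed for the theorems. It recovers the equation of \cite{PT26}, and it improves on the explicit stability bound $a_1\approx0.5915$ of \cite{BS09}. We write $K$ and $E$ for the complete elliptic integrals of the first and second kind.

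\begin{prop}
For $n=2$, the number $L(a)$ has the sign of $2E(k)-K(k)$, where $k^2=\cosh^2a/\cosh2a$. Furthermore, $a_*<\frac12\log3<0.55$.
\end{prop}

\begin{proof}
Put $t=\tanh s$, $\mu=\coth^2a$ and $R=\sqrt{(1-t^2)(1+\mu t^2)}$. By \eqref{E-h3},
\[
p=\sinh a\,\cosh s\,\sqrt{1+\mu t^2},\qquad pv=\cosh2a\,\sinh s\,\cosh s .
\]
So \eqref{E-G} reads $dG/dt=-CR/t^2$ for some constant $C>0$. As $tG$ is smooth and even, $G-C/t$ tends to $0$ with $t$. Integrating by parts, and then setting $t=\cos\xi$, we obtain
\[
\frac LC=1+\int_0^1\frac{1-R}{t^2}\,dt=\int_0^1\frac{2(1+\mu t^2)-(1+\mu)}{R}\,dt=\sqrt{1+\mu}\,\big(2E(k)-K(k)\big).
\]
Inserting $R<\sqrt{1-t^2}\,(1+\mu t^2/2)$ in the first integral gives $L/C>\pi(4-\mu)/8$. Thus $L>0$ when $\coth a\le2$.
\end{proof}

Numerically, $a_*\approx0.49577$, which is the value given in \cite{Wa16}.

\subsection{Catenoid cousins in $\HH^3$}

Here $H=1$, $p=\sinh r$ and $v=\cosh r\,\sin\theta=p'$.

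\begin{thm}\label{T-cousin}
The embedded catenoid cousins have index $1$ and have Lindel\"of's property. Their maximal weakly stable bands are as in Theorem~\ref{T-gen}\,(3), with $\ell=0$. In particular, $\beta(\alpha)$ exists for every $\alpha>0$.
\end{thm}

\begin{proof}
By \eqref{E-cousin}, $v=p'$ is bounded. Hence $pv^2=O(s)$ as $s\to\infty$, and $\int^\infty ds/(pv^2)=\infty$. By \eqref{E-G}, $L=-\infty$. Apply Theorem~\ref{T-gen}.
\end{proof}

\noindent\textbf{Remark.} It is noticed in \cite{BS09}, example by example, that Lindel\"of's property fails precisely for the catenoids of bounded height. For minimal catenoids, \eqref{E-L} explains why: $L$ and $V$ are finite together.

\end{document}
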